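\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\M}{\overline{M}}
\newcommand{\Eff}{\overline{\operatorname{Eff}}}
\newcommand{\Mov}{\overline{\operatorname{Mov}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Effective divisors in $\M_{0,n}$ in prescribed characteristics}
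\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 8$ and every finite set $S$ of primes, we construct a divisor class on $\M_{0,n}$ that is effective and big if the characteristic lies in $S$, and is not pseudo-effective otherwise. We also construct a ray that is effective over every field and whose first lattice point is effective exactly when the characteristic lies in $S$. Each positive characteristic has infinitely many extremal rays that are pseudo-effective in no other characteristic. The bound $n\ge8$ is optimal: for $n\le7$ we prove that, outside one finite set of primes, no line bundle acquires new sections.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\M_{0,n}$ of stable pointed rational curves is smooth and projective over $\ZZ$, and its Picard group is the same over every field. The number of sections of a class $D\in\Pic(\M_{0,n})$ depends only on the characteristic $c$ of the field, and we denote it by $h^0_c(D)$. Thus a single lattice carries a monoid of effective classes and a pseudo-effective cone $\Eff_c(\M_{0,n})$ for each $c$.

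Doran, Giansiracusa and Jensen discovered that the monoid does depend on $c$. Their main theorem \cite[Theorem 1.1]{DGJ17} provides, for $n\ge7$, a ray that is effective over every field but whose first lattice point is effective only in characteristic two. It also shows that, away from characteristic two, the monoid has a minimal generator on no extremal ray, and that boundary and hypertree divisors do not span the effective cone. They ask in \cite[\S6]{DGJ17} for classes whose effectivity requires an odd characteristic. We consider the following more general questions.
\begin{enumerate}
\item In which sets of characteristics can a class be effective, or pseudo-effective?
\item Which sets occur for the first lattice point of a ray that is effective over every field?
\item Does every positive characteristic have extremal rays of its own?
\item How many marked points are needed?
\end{enumerate}
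There is one general constraint: each set in (1) either contains all characteristics or is a finite set of primes (Proposition \ref{prop:constraint}). We show that there is no other, and that the number of marked points need not grow with the primes.

\begin{theorem}\label{thm:main}
Let $n\ge8$, and let $S$ be any finite set of primes.
\begin{enumerate}
\item There is a class in $\Pic(\M_{0,n})$ that is effective and big over $k$ if $\Char(k)\in S$, and is not pseudo-effective over $k$ if $\Char(k)\notin S$.
\item There is a primitive class $D\in\Pic(\M_{0,n})$ such that $2D$ is effective over every field $k$, while $D$ is effective if and only if $\Char(k)\in S$. The same criterion holds for each positive odd multiple of $D$.
\item For every prime $p$, infinitely many extremal rays of $\Eff_p(\M_{0,n})$ are spanned by prime divisors and lie outside the closed cone generated by all the $\Eff_c(\M_{0,n})$ with $c\ne p$.
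\end{enumerate}
\end{theorem}

In particular, for $n\ge 8$ none of the cones $\Eff_p(\M_{0,n})$, $p$ prime, contains another. By the next result, all three statements fail for $n\le7$.

\begin{theorem}\label{thm:seven}
There is an integer $p_0$ such that $h^0_p(D)=h^0_0(D)$ for all primes $p>p_0$, all $n\le7$, and all $D\in\Pic(\M_{0,n})$.
\end{theorem}

\begin{remark}
The content of Theorem \ref{thm:seven} is that $p_0$ does not depend on $D$, although the Cox ring of $\M_{0,7}$ is not finitely generated \cite{Bra26}. The proof gives no value for $p_0$. We do not know whether $2$ is the only exceptional prime for $n=7$.
\end{remark}

Theorem \ref{thm:main} comes from an arrangement of seven lines in the plane. Six of them form two additive fibers of an elliptic pencil, and the seventh is a section. A translation of the pencil acts on a component of an additive fiber by $y\mapsto y+s$ with $s\ne0$. Its $m$th power therefore returns a given point to itself exactly when $m=0$ in $k$. After that point is blown up, this condition becomes the effectivity of a divisor class. Eight marked points suffice to realize the blow-up by a boundary divisor.

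\subsection{Earlier results and constructions}

Castravet found generators of the Cox ring of $\M_{0,6}$ \cite{Cas09}. For larger $n$, extremal divisors were constructed by Castravet and Tevelev \cite{CT13} and by Opie \cite{Opi16}, and minimal generators of the effective monoid were constructed in \cite{DGJ17,GGZ20}.

The result closest to Theorem \ref{thm:main} is due to Dutour Sikiri\'c and Jovinelly \cite[Theorem 4.1]{DSJ25}. For $n\ge7$ they exhibit a divisor that is extremal in characteristic two and is not pseudo-effective in characteristic zero. We know of no earlier class that singles out an odd prime.

Castravet and Tevelev proved that $\M_{0,n}$ is not a Mori dream space for large $n$ \cite{CT15}. The pseudo-effective cone was shown to be non-polyhedral for $n\ge10$ by Castravet, Laface, Tevelev and Ugaglia \cite{CLTU23}, for $n\ge8$ by Mullane \cite{Mul25}, and for $n=7$ by Braun \cite{Bra26}. Both \cite{CLTU23} and \cite{Bra26} use points on elliptic curves, and both treat all characteristics.

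Several of our tools come from this literature. Our passage from lines to pointed curves is dual to the projection of plane point configurations used by Castravet and Tevelev \cite{CT12,CT13}. The proof of Theorem \ref{thm:seven} depends on Braun's discovery that a triple cover of $\M_{0,7}$ is birational to the Hilbert square of a K3 surface. The use of chamber decompositions together with the cone conjecture follows the approach of Gachet, Lin, Stenger and Wang \cite{GLSW24}.

\subsection{Precise statement of the new results}

Theorem \ref{thm:main} is deduced from the following statement, proved in \S\ref{sec:eight}.

\begin{theorem}\label{thm:precise}
For $n\ge8$ and $m\ge1$ there are classes $D_m,D'_m\in\Pic(\M_{0,n})$ and a linear form $\lambda_m:\Pic(\M_{0,n})\to\ZZ$, with $\lambda_m(D_m)<0$ and $D_m'$ primitive, such that the following hold over every algebraically closed field $k$.
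\begin{enumerate}
\item The class $2D'_m$ is effective.
\item If $m\ne0$ in $k$, then $\lambda_m$ is nonnegative on all effective divisors, and no positive odd multiple of $D'_m$ is effective.
\item If $m=0$ in $k$, then $D_m$ and $D'_m$ are effective, and $\lambda_m$ is negative on exactly one prime divisor $\Theta_m$. Different such $m$ give different divisors $\Theta_m$.
\end{enumerate}
\end{theorem}

Our study of seven points in \S\ref{sec:seven} also strengthens the assertion about generators in \cite[Theorem 1.1]{DGJ17}, in all but finitely many characteristics.

\begin{theorem}\label{thm:generators}
Let $n\ge7$, and suppose that $\Char(k)$ is zero or larger than $p_0$. Then infinitely many minimal generators of the effective monoid of $\M_{0,n}$ lie on no extremal ray of the pseudo-effective cone.
\end{theorem}

\subsection{An example in characteristic three}

Let $a,b$ be independent variables. We shall see that there is a unique plane curve of degree $16$ with the following multiplicities on the grid $\{0,1,a\}\times\{0,1,b\}$: multiplicity $4$ at $(0,0)$ and $(1,1)$, multiplicity $3$ at $(a,b)$, and multiplicity $6$ at the other six points. It is the curve $C_{-3}$ of \S\ref{sec:surface}. The grid accounts for $15$ of its intersections with the line $x=a$, and the last one is at $y=3b-2a$. So the curve passes through $(a,a)$ if and only if the characteristic is three. On $\M_{0,8}$, the blow-up of $(a,a)$ will appear as the boundary divisor $\delta_{378}$.

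\section{Background: specialization and linear forms}\label{sec:background}

From now on $k$ is algebraically closed. We write $\delta_I$ for the boundary divisor separating the markings in $I$ from the others. These divisors generate $\Pic(\M_{0,n})$, on which linear and numerical equivalence agree \cite{Kee92}. The forgetful map $\M_{0,n+1}\to\M_{0,n}$ is the universal curve. It is flat, has sections, and has integral fibers over $M_{0,n}$. Hence pull-back preserves $h^0$ and primitivity, and takes non-boundary prime divisors to non-boundary prime divisors.

\begin{proposition}\label{prop:constraint}
A class $D\in\Pic(\M_{0,n})$ that is effective in characteristic zero is effective in every characteristic. Any other class is effective in only finitely many characteristics. Both statements also hold for pseudo-effectivity.
\end{proposition}

\begin{proof}
For effectivity this is semicontinuity over $\Spec\ZZ$, which also gives $\Eff_0\subseteq\Eff_p$. If $D$ is not pseudo-effective over $\CC$, then by \cite[Theorem 2.2]{BDPP13} there are a projective birational morphism $\mu$ onto $\M_{0,n}$ and very ample classes $A_i$ on its source with $\mu^*D\cdot A_1\cdots A_{n-4}<0$. These data spread out to all but finitely many characteristics.
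\end{proof}

\begin{definition}
Let $Y$ be a smooth projective variety, and let $\Theta\subset Y$ be a divisor, possibly empty. A linear form $\lambda:\Pic(Y)\to\ZZ$ is \emph{nonnegative away from $\Theta$} if $\lambda(D)\ge0$ for every prime divisor $D\not\subseteq\Theta$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $f:X\to Y$ be a flat morphism of smooth projective varieties over an infinite field, with one-dimensional fibers. Let $A$ be a base-point-free class on $X$ of degree $d$ on the fibers. For a linear form $\lambda$ on $\Pic(Y)$, put $\lambda'(D)=\lambda(f_*(D\cdot A))$. Then $\lambda'\circ f^*=d\lambda$. If $\lambda$ is nonnegative away from $\Theta$, then $\lambda'$ is nonnegative away from $f^{-1}(\Theta)$.
\end{lemma}

\begin{proof}
The first claim is the projection formula. Given a prime divisor $D\not\subseteq f^{-1}(\Theta)$, choose a member of $|A|$ containing neither $D$ nor any component of $D\cap f^{-1}(\Theta)$. Then $D\cdot A$ is an effective cycle meeting $f^{-1}(\Theta)$ in dimension at most $\dim Y-2$. Its push-forward is an effective divisor with no component in $\Theta$.
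\end{proof}

The next lemma is the usual covering curve criterion, in the form we need.

\begin{lemma}\label{lem:extremal}
Let $\Theta\subset\M_{0,n}$ be a prime divisor. If some linear form $\lambda$ is nonnegative away from $\Theta$ and $\lambda(\Theta)<0$, then $\Theta$ spans an extremal ray of the pseudo-effective cone.
\end{lemma}

\begin{proof}
Let $C=\Eff\cap\{\lambda\ge0\}$. Since $\Eff$ is closed and contains no line, the sum $\RR_{\ge0}\Theta+C$ is closed, so it equals $\Eff$. Suppose that $\Theta=(s_1\Theta+D_1)+(s_2\Theta+D_2)$ with $s_i\ge0$ and $D_i\in C$. Applying $\lambda$ gives $s_1+s_2\ge1$. The relation $(s_1+s_2-1)\Theta+D_1+D_2=0$ then forces $D_1=D_2=0$.
\end{proof}

\section{Seven lines and an elliptic pencil}\label{sec:surface}

Let $\KK=k(a,b)$, with $a,b$ independent variables. In the plane over $\KK$, with affine coordinates $x,y$, consider the lines
\[
\begin{array}{llll}
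L_1:x=0,\quad & L_2:x=1,\quad & L_3:x=a,\quad &\\
L_4:y=0, & L_5:y=1, & L_6:y=b, & L_7:x=y.
\end{array}
\]
They have thirteen intersection points. We call them $p_I$, where $I$ is the set of lines through the point, so that $I$ ranges over
\[
\mathcal I=\{123,\ 456\}\cup\{147,\ 257,\ 15,\ 16,\ 24,\ 26,\ 34,\ 35,\ 36\}\cup\{37,\ 67\}.
\]
Let $Z$ be the blow-up of all thirteen points. Its Picard group has the basis $H,E_I$, which we use to identify the Picard groups for different $k$. Let $R$ be the blow-up of the nine points in the middle group. Let $R_1$ be the blow-up of $R$ at $p_{37}=(a,a)$, and let $R_2$ be the blow-up of $R$ at $p_{123}$ and $p_{456}$.

We regard the Picard groups of $R,R_1,R_2$ as subgroups of $\Pic(Z)$. This does not affect effectivity, and neither does extending scalars to $\overline\KK$, which we do when discussing members of a linear system. The symbol $L_i$ also denotes the strict transform of $L_i$ on the surface under discussion.

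\subsection{The translation}

Put $F=-K_R$. This is the class of the pencil spanned by $L_1+L_2+L_3$ and $L_4+L_5+L_6$, whose base scheme in the plane is the reduced set of nine points.

\begin{lemma}\label{lem:fibers}
In every characteristic, $|F|$ is a relatively minimal elliptic fibration of $R$. All its fibers other than $L_1+L_2+L_3$ and $L_4+L_5+L_6$ are integral.
\end{lemma}

\begin{proof}
The other fibers are the cubics $f(x)=tg(y)$, $t\ne0$, where $f=x(x-1)(x-a)$ and $g=y(y-1)(y-b)$. An affine singular point satisfies $f'(x)=g'(y)=0$. As $f$ and $g$ are separable, this allows only finitely many $t$. A singular point $(X:Y:0)$ at infinity requires characteristic three, together with $X^3=tY^3$ and $(1+a)X^2=t(1+b)Y^2$. These equations determine $t$. So the general fiber is smooth, and the fibration is relatively minimal because $K_R=-F$.

If one of these cubics is not integral, it contains a line. That line is none of $L_1,\dots,L_6$ and meets each of them in a base point. It is therefore the graph of an affine map taking $\{0,1,a\}$ onto $\{0,1,b\}$. Affine maps preserve ratios of differences, so $b\in k(a)$, a contradiction.
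\end{proof}

The curves $E_{36}$ and $L_7$ are sections. Take $E_{36}$ as the zero section, and let $\tau$ be translation by $L_7$. Recall that $\tau$ is an automorphism of $R$, and that the smooth locus of the fibration is a group scheme \cite[Chapters III and IV]{Sil94}. Set
\[
\eta=L_7-E_{36}=H-E_{147}-E_{257}-E_{36}\in\Pic(R).
\]

\begin{lemma}\label{lem:tau}
The automorphism $\tau$ preserves each of $L_1,\dots,L_6$, and acts on $L_3$ by $y\mapsto y+(a-b)$. It lifts to $R_2$, and for $\xi\in\Pic(R_2)$ and $m\in\ZZ$ we have
\begin{equation}\label{eq:tau}
\tau^m_*\xi=\xi+m(\xi\cdot F)\,\eta+\bigl(m^2(\xi\cdot F)-m(\xi\cdot\eta)\bigr)F .
\end{equation}
In particular, the action of $\tau$ on $\Pic(R_2)$ does not depend on $k$.
\end{lemma}

\begin{proof}
Both sections meet the reducible fibers in the components $L_3$ and $L_6$, so $\tau$ preserves all fiber components. The identity component $L_3\setminus\{p_{123}\}$ is an affine line, hence is $\Ga$, with additive coordinate $y-b$. The section $L_7$ meets it at $y=a$. This gives the action on $L_3$.

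Let $\xi\in\Pic(R)$ and $d=\xi\cdot F$. The class $\tau^m_*\xi-\xi-md\eta$ is trivial on the generic fiber, so it is a combination of fiber components. It is orthogonal to every fiber component, by Lemma \ref{lem:fibers} and the equalities $\eta\cdot L_i=0$ for $i\le6$. By Zariski's lemma it equals $cF$ for some $c$. Comparing self-intersections and using $\eta^2=-2$ gives
\[
2md(\xi\cdot\eta)-2m^2d^2+2cd=0 .
\]
This proves \eqref{eq:tau} when $d\ne0$, and hence on $\Pic(R)$ by linearity. Finally, $\tau$ fixes $p_{123}$ and $p_{456}$, so it lifts to $R_2$ and fixes $E_{123}$ and $E_{456}$. These classes are orthogonal to $F$ and $\eta$, so \eqref{eq:tau} holds for them too.
\end{proof}

\subsection{Classes that detect the characteristic}

Let $C_m=\tau^m(L_7)\subset R$. This is a section, of class
\[
C_m=H-E_{147}-E_{257}+m\eta+m(m+1)F
\]
and plane degree $(m+1)(3m+1)$. It meets $L_3$ at $y=a+m(a-b)$. Thus $p_{37}\in C_m$ if and only if $m=0$ in $k$. Define classes, independent of $k$, by
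\[
\xi_m=C_m-E_{37},\qquad \nu_m=C_m+F-E_{37}.
\]

\begin{proposition}\label{prop:xi}
We have $\nu_m\cdot\xi_m=-1$. If $m\ne0$ in $k$, then $\nu_m$ is nef on $Z$. If $m=0$ in $k$, then $\xi_m$ is effective, and intersection with $\nu_m$ is nonnegative away from the strict transform of $C_m$ in $Z$.
\end{proposition}

\begin{proof}
By the projection formula we may work on $R_1$. There $\nu_m$ is represented by the total transform of $C_m$ plus the strict transforms $L_1+L_2+L_3$. On $R$ we have $C_m^2=-1$ and $C_m\cdot F=1$, and $C_m$ meets $L_3$ but not $L_1$ or $L_2$. Hence on $R_1$
\[
\nu_m\cdot L_1=\nu_m\cdot L_2=\nu_m\cdot L_3=0,\qquad \nu_m\cdot C_m=0,\qquad \nu_m\cdot E_{37}=1,
\]
where $C_m$ stands for the total transform. In particular $\nu_m\cdot\xi_m=-1$.

A curve that meets $\nu_m$ negatively must be a component of our representative. If $m\ne0$ in $k$, the total transform of $C_m$ is irreducible, so there is no such curve. If $m=0$ in $k$, the total transform is the sum of $E_{37}$ and the strict transform. The latter has class $\xi_m$ and is the only such curve.
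\end{proof}

\subsection{Classes whose double is always effective}

On $R_2$, the pencil spanned by $x(y-1)$ and $(x-1)y$ is a fibration in conics, of class
\[
\Phi=2H-E_{123}-E_{456}-E_{147}-E_{257}.
\]
Let $L_\infty$ be the strict transform of the line at infinity. Three of the fibers are
\begin{gather*}
\Phi_1=L_1+L_5+2E_{15}+E_{16}+E_{35},\qquad
\Phi_2=L_2+L_4+2E_{24}+E_{26}+E_{34},\\
\Phi_3=L_7+L_\infty .
\end{gather*}
Define a reduced divisor $G$ on $R_2$ and a class $\xi_m'\in\Pic(Z)$ by
\[
G=(\Phi_1-E_{15})+(\Phi_2-E_{24})+L_7,\qquad \xi'_m=\tau^m_*G-E_{37}.
\]
The class $\xi'_m$ is primitive, and by Lemma \ref{lem:tau} it is independent of $k$.

\begin{proposition}\label{prop:xiprime}
The class $2\xi'_m$ is effective for every $k$. For odd $j>0$, the class $j\xi'_m$ is effective if and only if $m=0$ in $k$.
\end{proposition}

\begin{proof}
Let $q=\tau^{-m}(p_{37})$, the point of $L_3$ with $y=a-m(a-b)$. For any $j>0$, the class $j\xi'_m$ is effective if and only if some member of $|jG|$ has multiplicity at least $j$ at $q$.

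A rational function with poles bounded by $jG$ has no pole on the generic conic, so it comes from the base of the fibration. It may have poles only at the points under $\Phi_1$ and $\Phi_2$, each of order at most $\lfloor j/2\rfloor$. Thus the members of $|jG|$ are the sums of a fixed divisor supported on $G$ and $2\lfloor j/2\rfloor$ arbitrary fibers. For $j=2$, we may take twice the fiber through $q$.

The divisor $G$ meets $L_3$ only through its components $E_{34},E_{35},L_7$, at $y=0,1,a$. Since $a$ and $b$ are independent, $q\in G$ if and only if $m=0$ in $k$. In that case $jG$ has the required multiplicity. Suppose instead that $q\notin G$ and $j$ is odd. Since $\Phi\cdot L_3=1$, the fiber through $q$ is smooth at $q$. So every member of $|jG|$ has multiplicity at most $2\lfloor j/2\rfloor=j-1$ there.
\end{proof}

\section{Relation to the moduli space of eight points}\label{sec:eight}

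A general line $\Lambda$ with a point $z\in\Lambda$ is an eight-pointed curve, marked by $\Lambda\cap L_1,\dots,\Lambda\cap L_7$ and $z$. In this section we use this observation to transfer the classes of \S\ref{sec:surface} to $\M_{0,8}$.

\subsection{An open subset of $\M_{0,8}$}

Let $\mathcal B\subset\mathbb A^2_k$ be the set of $(a,b)$ with $a,b\notin\{0,1\}$ and $a\ne b$. The thirteen points remain distinct over $\mathcal B$, so $Z$ extends to a smooth family $\mathcal Z\to\mathcal B$. Let $\check\PP^2$ be the dual plane. Let $\mathcal T\subset\mathcal Z\times\check\PP^2$ consist of the pairs $(z,\Lambda)$ such that the image of $z$ in the plane lies on $\Lambda$. It is a $\PP^1$-bundle over $\mathcal Z$. It is also flat over $\mathcal B\times\check\PP^2$, and its fiber over $(a,b,\Lambda)$ is the total transform of $\Lambda$.

Let $\mathcal P\subset\mathcal B\times\check\PP^2$ be the open set where $\Lambda$ contains at most one $p_I$; in particular $\Lambda$ is none of the $L_i$. Let $\mathcal T^\circ\subset\mathcal T$ be its preimage. The strict transforms of the $L_i$ are disjoint, and they cut out seven sections of $\mathcal T^\circ\to\mathcal P$. If $p_I\in\Lambda$, the fiber is $\Lambda\cup E_I$, with the markings in $I$ on $E_I$ and the others on $\Lambda$. So this is a family of stable curves, and it defines a morphism $\mathcal P\to\M_{0,7}$.

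\begin{lemma}\label{lem:open}
The morphism $\mathcal P\to\M_{0,7}$ is an open immersion. Hence so is its base change $\mathcal T^\circ\to\M_{0,8}$.
\end{lemma}

\begin{proof}
By Zariski's main theorem, it suffices to show that the morphism is injective on $k$-points and birational. Put
\[
u=\frac{x}{x-y},\qquad v=\frac{x-1}{x-y},\qquad \alpha=\frac{a-1}{a},\qquad\beta=\frac{b-1}{b}.
\]
Then $u,v$ are affine coordinates on $\PP^2\setminus L_7$. In these coordinates $L_1,\dots,L_6$ are the zero loci of
\begin{equation}\label{eq:lines}
u,\quad v,\quad v-\alpha u,\quad u-1,\quad v-1,\quad (v-1)-\beta(u-1).
\end{equation}

The stable curve shows which $p_I$, if any, lies on $\Lambda$, and $\Lambda$ is its component with at least four markings. Suppose first that $\Lambda$ avoids $p_{147}$ and $p_{257}$. Choose a coordinate $t$ on $\Lambda$ with a pole at $\Lambda\cap L_7$, and let $t_i$ be its value at $\Lambda\cap L_i$. On $\Lambda$ we have
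\begin{equation}\label{eq:uv}
u(t)=\frac{t-t_1}{t_4-t_1},\qquad v(t)=\frac{t-t_2}{t_5-t_2}.
\end{equation}
So the stable curve determines the embedding of this component in the plane.

The same is true if $p_{147}\in\Lambda$. Indeed, $L_1,L_4,L_7$ do not depend on $(a,b)$, so the cross-ratio of the four special points on $E_{147}$ determines $\Lambda$. The node and the markings $2,5$ then determine the embedding. The case of $p_{257}$ is symmetric.

If $p_{123}\notin\Lambda$, then $L_3$ is the line joining $p_{123}$ to the image of the third marking. Otherwise $L_3$ is determined by the cross-ratio on $E_{123}$. Likewise $L_6$ is determined. This proves injectivity. Finally, \eqref{eq:uv} and
\begin{equation}\label{eq:ab}
\alpha=\frac{v(t_3)}{u(t_3)},\qquad \beta=\frac{v(t_6)-1}{u(t_6)-1}
\end{equation}
give a rational inverse to our morphism of fourfolds.
\end{proof}

Let $T$ and $T^\circ$ be the generic fibers of $\mathcal T$ and $\mathcal T^\circ$ over $\mathcal B$. Then $T\to Z$ is a $\PP^1$-bundle, and $\Pic(T)=\Pic(Z)\oplus\ZZ\check H$, where $\check H$ is pulled back from a line in $\check\PP^2$. The complement $T\setminus T^\circ$ is a finite union of curves in a threefold. By Lemma \ref{lem:open}, the prime divisors of $T$ therefore correspond bijectively to the prime divisors of $\M_{0,8}$ that meet $T^\circ$. Restriction defines a homomorphism
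\[
\rho:\Pic(\M_{0,8})\longrightarrow\Pic(T)
\]
that preserves effectivity.

The eight-pointed curve of $(z,\Lambda)$ is singular exactly when $z$ lies on some $L_i$, or $z$ lies on some $E_I$, or $\Lambda$ contains some $p_I$. Reading off the corresponding boundary divisors gives
\begin{equation}\label{eq:rho}
\rho(\delta_{i8})=L_i,\qquad \rho(\delta_{I\cup\{8\}})=E_I,\qquad\rho(\delta_I)=\check H-E_I\qquad(1\le i\le7,\ I\in\mathcal I).
\end{equation}
The other boundary divisors miss $T^\circ$; let $V$ be their sum. In particular $\rho(V)=0$, and $\rho$ does not depend on $k$.

The $L_i$ and $E_I$ generate $\Pic(Z)$. By a \emph{lift} of $\xi\in\Pic(Z)$ we mean an integral combination $D$ of the $\delta_{i8}$ and $\delta_{I\cup\{8\}}$ with $\rho(D)=\xi$.

\begin{proposition}\label{prop:transfer}
Fix $k$, and let $D$ be a lift of $\xi$. If $D+NV$ is effective for some $N$, then $\xi$ is effective on $Z$. If $\xi$ is effective on $Z$, then $D+NV$ is effective for all large $N$.
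\end{proposition}

\begin{proof}
The first claim holds because $\rho$ preserves effectivity and $T\to Z$ is a $\PP^1$-bundle.

For the second, let $\Xi$ be the combination of the $L_i$ and $E_I$ that corresponds to $D$, and choose $0\ne\varphi\in\KK(Z)$ with $\dv(\varphi)+\Xi\ge0$. Then $\varphi$ is regular off the seven lines. So $\varphi\in\KK[u,v,1/e]$, where $e$ is the product of the six functions \eqref{eq:lines}. Since $\KK=k(\alpha,\beta)$, we may rescale $\varphi$ so that it lies in $k[\alpha,\beta,u,v,1/e]$.

By \eqref{eq:ab}, and by \eqref{eq:uv} evaluated at the eighth marking $t_8$, the functions $\alpha,\beta,u,v$ are regular on all of $M_{0,8}$. At every point of $M_{0,8}$, the $i$th function in \eqref{eq:lines} is a nonzero multiple of $t_8-t_i$. For example, $v(t)-\alpha u(t)$ is affine in $t$ and vanishes at $t_3$ but not at $t_1$. So $e$ is a unit, and $\varphi$ is regular on $M_{0,8}$.

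Thus $\dv(\varphi)+D$ is effective on $M_{0,8}$. By the choice of $\varphi$, it is also effective along the divisors in \eqref{eq:rho}. Its negative part is therefore supported on $V$.
\end{proof}

\subsection{Proofs of the main results for $n\ge8$}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
First let $n=8$. Choose lifts of $\xi_m$ and $\xi'_m$, and add $NV$ to each to obtain $D_m$ and $D'_m$. By Propositions \ref{prop:xi}, \ref{prop:xiprime} and \ref{prop:transfer}, we can take $N$ so large that both classes are effective in each of the finitely many characteristics dividing $m$, and that $2D'_m$ is effective in characteristic zero. Then $2D'_m$ is effective in every characteristic. The class $D'_m$ is primitive because $\rho(D'_m)=\xi'_m$ is. If $m\ne0$ in $k$, no positive odd multiple of $D'_m$ is effective, by Propositions \ref{prop:xiprime} and \ref{prop:transfer}.

Apply Lemma \ref{lem:lift} to $T\to Z$, the class $\check H$, and intersection with $\nu_m$. Let $\lambda_m$ be the composite of the resulting form with $\rho$. Explicitly,
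\[
\lambda_m(D)=\nu_m\cdot(\xi+sH)\quad\text{if }\rho(D)=\xi+s\check H .
\]
This is independent of $k$, and $\lambda_m(D_m)=-1$. If $m\ne0$ in $k$, then Proposition \ref{prop:xi} shows that $\lambda_m$ is nonnegative on all effective divisors.

If $m=0$ in $k$, let $\Theta_m\subset\M_{0,8}$ be the prime divisor corresponding to the preimage in $T$ of the strict transform of $C_m$. Then $\lambda_m$ is nonnegative away from $\Theta_m$. Since $D_m$ is effective, $\lambda_m(\Theta_m)<0$. The plane degrees of the $C_m$, $m\ge1$, are distinct and larger than one. So the $\Theta_m$ are distinct non-boundary divisors.

To pass from $n$ to $n+1$, pull back $D_m$, $D'_m$ and $\Theta_m$ along the forgetful map $f$. Apply Lemma \ref{lem:lift} to $\lambda_m$, with a class $A$ that is very ample over $\ZZ$. The new form is independent of $k$, because $f_*(D\cdot A)$ is determined by its degrees on the one-dimensional boundary strata, and these degrees are constant over $\Spec\ZZ$. All the required properties are preserved.
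\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m$ be the product of the primes in $S$. For (1), take $A$ very ample over $\ZZ$ and $N>0$ with $\lambda_m(ND_m+A)<0$. The class $ND_m+A$ is effective and big if $\Char(k)\in S$. Otherwise $\lambda_m$ separates it from the pseudo-effective cone. For (2), take $D'_m$.

For (3), work in characteristic $p$, and let $m$ range over $p,p^2,p^3,\dots$. Each $\Theta_m$ spans an extremal ray by Lemma \ref{lem:extremal}. These rays are distinct, since $\lambda_m(\Theta_m)<0\le\lambda_m(\Theta_{m'})$ for $m'\ne m$. Finally, $\lambda_m$ is nonnegative on $\Eff_c(\M_{0,n})$ for every $c\ne p$.
\end{proof}

\section{The case of seven points}\label{sec:seven}

Here we prove Theorems \ref{thm:seven} and \ref{thm:generators}. We show that, up to a finitely generated group of symmetries, all sections on $\M_{0,7}$ are governed by finitely many birational models. These finitely many data can then be reduced modulo $p$. We work over $\CC$ until \S\ref{sec:reduction}.

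\subsection{Background on the symplectic cover}

Let $X=\M_{0,7}$, and let $B=\sum\delta_{ij}$ be the sum of the $21$ boundary divisors with two markings on one side. Then $3K_X+B\sim0$.

Let $\Sigma$ be the minimal resolution of the triple cover $w^3=x(x-1)y(y-1)$ of $\PP^1\times\PP^1$, and let $g$ generate the deck group. This is Vinberg's K3 surface of discriminant three. Put $W=\Sigma^{[2]}$.

\begin{theorem}[{Braun \cite[Lemma 2.1, Theorems 3.1 and 4.1, Lemma 5.1]{Bra26}}]\label{thm:braun}
The cyclic triple cover of $X$ branched along $B$ is birational to $W$, compatibly with the groups of order three. The birational map identifies the prime divisors of $W$ with the prime divisors of the cover that do not lie over $B$.
\end{theorem}

Passing to quotients gives a birational contraction $\pi:X\dashrightarrow Y=W/\langle g\rangle$ whose exceptional divisors are exactly the $\delta_{ij}$. The two rulings and the eighteen curves over the nine $A_2$ points span $N^1(\Sigma)$, and $g$ preserves each of their classes. So $g$ acts trivially on $N^1(W)$, and we identify $N^1(Y)$ with $N^1(W)$. The kernel of $\pi_*:N^1(X)\to N^1(W)$ is spanned by the $\delta_{ij}$.

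Let $\Gamma$ be the group of birational self-maps of $W$; these are isomorphisms in codimension one. Let $q$ be the Beauville--Bogomolov form, which has signature $(1,20)$ on $N^1(W)$. We use the following known facts.
\begin{enumerate}
\item[(F1)] The group $\Gamma$ is finitely generated \cite{BS12}. Its image in the isometry group of $\Pic(W)$ is infinite, because $\operatorname{Aut}(\Sigma)$ is infinite \cite{Vin83}.
\item[(F2)] Distinct prime divisors satisfy $q(E,E')\ge0$, and the closed movable cone $\Mov(W)$ is dual to $\Eff(W)$ under $q$. The divisorial Zariski decomposition of a rational pseudo-effective class has the form $P+N$. Here $P\in\Mov(W)$ is rational, and $N$ is an effective $\QQ$-divisor whose components are orthogonal to $P$ and have negative definite Gram matrix. The class is big if and only if $q(P)>0$. See \cite[\S4]{Bou04}.
\item[(F3)] There is a rational polyhedral cone $\Pi_0\subset\Mov(W)$ whose $\Gamma$-translates contain all rational points of $\Mov(W)$ \cite[Theorem 6.25]{Mar11}.
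\item[(F4)] Let $0\ne P\in\Mov(W)$ be rational with $q(P)=0$. There are a smooth projective symplectic model $W'$ of $W$ and a fibration $W'\to\PP^2$ such that $P$ is a positive multiple of the pull-back of a line \cite[Corollary 1.1]{Mat17}.
\end{enumerate}
By (F2) and (F4), every rational pseudo-effective class on $W$ has an effective multiple.

\begin{lemma}\label{lem:action}
The group $\Gamma$ acts on $X$ by isomorphisms in codimension one, and $\pi_*$ is equivariant.
\end{lemma}

\begin{proof}
The commutator of $g$ with an element of $\Gamma$ acts trivially on $N^1(W)$ and on $H^{2,0}(W)$, hence on $H^2(W,\QQ)$. It fixes an ample class, so it is an automorphism, and it is the identity by \cite[Proposition 10]{Bea83}. Thus $\Gamma$ acts on $Y$ by isomorphisms in codimension one.

Let $\omega$ be a rational tricanonical form with divisor $-B$ on $X$. Its divisor on $Y$ is zero, so $\Gamma$ preserves $\omega$ up to scalars. The order of $\omega$ at a divisorial valuation is three times the discrepancy with respect to $(X,B/3)$. Since $B$ has simple normal crossings, every exceptional divisor over $X$ has discrepancy at least $1/3$ \cite[Corollary 2.31]{KM98}. So the prime divisors of $X$ are exactly the divisorial valuations at which $\omega$ has order at most zero. This set is $\Gamma$-invariant.
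\end{proof}

\begin{lemma}\label{lem:domain}
There is a rational polyhedral cone $\Pi\subset\Eff(W)$ whose $\Gamma$-translates contain all rational points of $\Eff(W)$.
\end{lemma}

\begin{proof}
Call a prime divisor $E$ negative if $q(E)<0$. For $0\ne P\in\Mov(W)$, the form $-q$ is positive semidefinite on $P^\perp$. Modulo its radical, the negative divisors in $P^\perp$ give nonzero vectors of a Euclidean space with pairwise nonpositive inner products. Hence there are finitely many of them. Let $\Pi$ be generated by $\Pi_0$ and by the negative divisors orthogonal to some extremal ray of $\Pi_0$. By the duality in (F2), $\Pi$ contains every negative divisor that is orthogonal to a nonzero element of $\Pi_0$.

Let $P+N$ be a decomposition as in (F2). If $P\ne0$, move $P$ into $\Pi_0$; then $P+N$ moves into $\Pi$. Suppose that $P=0$, and let $E_i$ be the components of $N$. Their Gram matrix is negative definite with nonnegative off-diagonal entries. So for an ample class $A$ there are rational $c_i\ge0$ such that $P'=A+\sum c_iE_i$ is orthogonal to all $E_i$. The nonzero class $P'$ pairs nonnegatively with every prime divisor, so it lies in $\Mov(W)$. Moving $P'$ into $\Pi_0$ moves $N$ into $\Pi$.
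\end{proof}

\subsection{Finitely many models}

A pseudo-effective $\RR$-divisor is \emph{abundant} if its invariant Iitaka dimension equals its numerical dimension $\kappa_\sigma$. For an effective divisor both numbers depend only on the support. They are unchanged by surjective pull-back, and by adding effective exceptional divisors to a birational pull-back \cite[Remark 2.8]{HH20}. We need two further results, both valid for real boundaries.
\begin{enumerate}
\item[(F5)] On a uniruled projective klt fourfold pair, a pseudo-effective log canonical divisor is $\RR$-linearly equivalent to an effective divisor \cite{LM21}.
\item[(F6)] A klt pair, projective over a base, has a good minimal model over that base if its log canonical divisor is relatively pseudo-effective and is abundant on a very general fiber \cite[Theorem 1.2 and Lemma 2.10]{HH20}.
\end{enumerate}

\begin{lemma}\label{lem:abundant}
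If $(X,\Delta)$ is klt and $K_X+\Delta$ is pseudo-effective, then $K_X+\Delta$ is abundant and $(X,\Delta)$ has a good minimal model.
\end{lemma}

\begin{proof}
By (F5) and (F6), it suffices to show that every effective integral divisor $G$ on $X$ is abundant. For small rational $\epsilon>0$, the boundary $\Delta_G=B/3+\epsilon G$ is klt, and $K_X+\Delta_G\sim_\QQ\epsilon G$. Write $\pi_*G=P+N$ as in (F2).

If $P=0$, then $\kappa_\sigma(G)\le\kappa_\sigma(\pi_*G)=0$, so $G$ is abundant. If $q(P)>0$, then $\pi_*G$ is big. Since $B$ contains all $\pi$-exceptional divisors, $\Delta_G$ is big. Then $(X,\Delta_G)$ has a good minimal model by \cite{BCHM10}, so $G$ is abundant.

In the remaining case take $W'\to\PP^2$ from (F4). As $g$ acts trivially on $N^1(W')$, it acts biregularly on $W'$ and compatibly on $\PP^2$. We obtain a birational contraction $X\dashrightarrow Y'=W'/\langle g\rangle$ and a fibration $Y'\to Q=\PP^2/\langle g\rangle$. For $A$ ample on $W'$, the Fujiki relation gives
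\[
\pi_*G\cdot P^2\cdot A=2q(\pi_*G,P)\,q(P,A)+q(\pi_*G,A)\,q(P)=0 .
\]
So the push-forward of $G$ to $Y'$ does not dominate $Q$.

Take a log resolution $\mu:\widehat X\to X$ of $(X,\Delta_G)$ that maps to $Y'$. Choose a rational klt boundary $\widehat\Delta$ with $K_{\widehat X}+\widehat\Delta\sim_\QQ\epsilon\mu^*G+E$, where $E\ge0$ is $\mu$-exceptional. Each component of the right side is exceptional over $Y'$ or does not dominate $Q$. Hence $K_{\widehat X}+\widehat\Delta$ has Iitaka dimension zero on a general fiber over $Q$.

These fibers are surfaces, so they have good minimal models. By \cite[Theorem 2.12]{HX13}, the pair $(\widehat X,\widehat\Delta)$ then has a good minimal model over $Q$. Its relative canonical model is a surface. By Ambro's canonical bundle formula \cite[Theorem 0.2]{Amb05}, the log canonical divisor of the minimal model is $\QQ$-linearly equivalent to the pull-back of the log canonical divisor of a klt surface pair. The latter is abundant, and hence so is $G$.
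\end{proof}

\begin{proposition}\label{prop:chambers}
The cone $\Eff(X)\cap\pi_*^{-1}(\Pi)$ is a finite union of rational polyhedral cones $\sigma$ with the following property. There is a birational contraction $\varphi:X\dashrightarrow X_\sigma$ to a normal $\QQ$-factorial projective variety such that, for all $D\in\sigma\cap\Pic(X)$, the class $\varphi_*D$ is semiample and $h^0(X,D)=h^0(X_\sigma,\varphi_*D)$.
\end{proposition}

\begin{proof}
Choose effective divisors $G_i$ on $X$ whose push-forwards generate $\Pi$. For small rational $\epsilon>0$, the divisors
\[
\Delta=B/3+\sum s_iG_i+\sum s_{ij}\delta_{ij},\qquad 0\le s_i\le\epsilon,\quad|s_{ij}|\le\epsilon,
\]
form a rational polytope of klt boundaries. The classes $K_X+\Delta$ generate the cone $\pi_*^{-1}(\Pi)$.

We apply the decomposition theorem of Shokurov and Kawamata \cite[Theorems 3 and 4]{Kaw11}. It has two hypotheses. The first is that each $\Delta$ in the polytope with $K_X+\Delta$ pseudo-effective has a minimal model $\varphi:X\dashrightarrow X_1$ and a canonical model $X_1\to X_2$. This is Lemma \ref{lem:abundant}.

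The second is that, for $\Delta'$ in the polytope close to $\Delta$, the pair $(X_1,\varphi_*\Delta')$ has a good minimal model over $X_2$ whenever its log canonical divisor is pseudo-effective over $X_2$. This pair is klt. If $\dim X_2>0$, the hypothesis follows from (F6) and abundance in dimension at most three. If $X_2$ is a point, note that
\[
K_X+\Delta'-\varphi^*(K_{X_1}+\varphi_*\Delta')
\]
is effective and $\varphi$-exceptional for $\Delta'$ close to $\Delta$. So the two log canonical divisors have the same Iitaka and numerical dimensions, and Lemma \ref{lem:abundant} and (F6) apply.

The theorem says that the set of $\Delta$ with $K_X+\Delta$ pseudo-effective is a finite union of subsets whose closures are rational polytopes, and that on each subset one map $\varphi$ is a minimal model. Let $\sigma$ be the cone generated by the classes $K_X+\Delta$ for $\Delta$ in one closure. By continuity, $\varphi$ is a weak log canonical model for all these $\Delta$. Since good minimal models exist, $\varphi_*D$ is semiample for all $D\in\sigma\cap\Pic(X)$. Moreover $D-\varphi^*\varphi_*D$ is effective and exceptional, which gives the equality of sections.
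\end{proof}

\subsection{Reduction modulo $p$}\label{sec:reduction}

\begin{lemma}\label{lem:spread}
Let $\sigma$ be a cone as in Proposition \ref{prop:chambers}. Outside a finite set of primes $p$, we have $h^0_p(D)=h^0_0(D)$ for all $D\in\sigma\cap\Pic(X)$.
\end{lemma}

\begin{proof}
Choose integral generators $A_1,\dots,A_r$ of $\sigma$ such that the sheaves $\mathcal A_i=\mathcal O(\varphi_*A_i)$ are globally generated line bundles. There are finitely many classes $D_l$ such that every lattice point of $\sigma$ has the form $D=D_l+\sum e_iA_i$ with $e\in\ZZ_{\ge0}^r$. Let $\mathcal F_l$ be the reflexive sheaf $\mathcal O(\varphi_*D_l)$, and write $\mathcal A^e=\bigotimes\mathcal A_i^{e_i}$. Let $U\subset X_\sigma$ be an open set, with complement of codimension at least two, on which $\varphi^{-1}$ is an open immersion.

Spread out these data over a finitely generated subring $O\subset\CC$. Include the generating sections of the $\mathcal A_i$, and the identifications of $\mathcal F_l$ and $\mathcal A_i$ with $\mathcal O(D_l)$ and $\mathcal O(A_i)$ on $U$. After inverting an element of $O$, we may assume that the model $\mathcal X$ of $X_\sigma$ and the sheaves $\mathcal F_l$ are flat over $O$. We may also assume that each geometric fiber $\mathcal X_s$ is a normal variety, that the complement of $U_s$ in it has codimension at least two, and that the $\mathcal F_{l,s}$ are reflexive. Restriction to $U_s$ then gives an injection
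\begin{equation}\label{eq:inject}
H^0(X_s,D)\hookrightarrow H^0(U_s,D)=H^0(\mathcal X_s,\mathcal F_{l,s}\otimes\mathcal A_s^e).
\end{equation}

The generating sections embed $\Spec_{\mathcal X}\bigoplus_e\mathcal A^e$ as a closed subscheme of some $\mathcal X\times\mathbb A^N$. This subscheme is therefore proper over $\mathbb A^N_O$. So each module $\bigoplus_eH^i(\mathcal X,\mathcal F_l\otimes\mathcal A^e)$ is finitely generated over a polynomial ring over $O$. By generic freeness, these finitely many modules become flat over $O$ after inverting one more element.

Cohomology now commutes with base change for all $l$ and $e$ simultaneously. The right side of \eqref{eq:inject} thus has dimension $h^0(X_\sigma,\varphi_*D)=h^0_0(D)$. All but finitely many primes $p$ are residue characteristics of $O$, and for them $h^0_p(D)\le h^0_0(D)$. Semicontinuity gives the opposite inequality.
\end{proof}

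\begin{proof}[Proof of Theorem \ref{thm:seven}]
By pull-back it suffices to treat $n=7$. By Lemma \ref{lem:action}, each element of $\Gamma$ is an isomorphism between two open subsets of $X$ whose complements have codimension at least two. Spread out these isomorphisms, and their action on a basis of $\Pic(X)$, for a finite generating set of $\Gamma$. We find that the function $h^0_c$ on $\Pic(X)$ is $\Gamma$-invariant when $c$ is zero or a large prime.

By Lemma \ref{lem:domain}, every integral class in $\Eff_0(X)$ has a $\Gamma$-translate in one of the cones of Proposition \ref{prop:chambers}. So Lemma \ref{lem:spread} gives $p_0$ such that $h^0_p=h^0_0$ on $\Eff_0(X)\cap\Pic(X)$ for all $p>p_0$.

It remains to exclude a class $D\notin\Eff_0(X)$ that is effective in a characteristic $p>p_0$. Let $A$ be ample over $\ZZ$, and choose $t_0>0$ with $D+t_0A$ on the boundary of $\Eff_0(X)$. For rational $t>t_0$, the previous paragraph gives
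\[
\operatorname{vol}_0(D+tA)=\operatorname{vol}_p(D+tA)\ge t^4A^4>t_0^4A^4 .
\]
But the volume in characteristic zero is continuous and vanishes at $D+t_0A$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generators}]
First let $n=7$. By Theorem \ref{thm:seven} we may work over $\CC$. Let $D$ be the class attached in \cite[\S4.1]{DGJ17} to two triangles joined by an edge. It is shown there that $D$ is a minimal generator with $h^0(D)=1$, that it is not a boundary class and is not extremal, and that $|2D|$ has a member supported on the boundary and containing some $\delta_{ij}$. In particular, the unique member of $|D|$ is a non-boundary prime divisor.

Let $\Gamma^+$ be the group generated by $\Gamma$ and the permutations of the markings. It preserves $h^0$, so it suffices to show that the orbit $\Gamma^+D$ is infinite.

The system $|2D|$ has two distinct members, so its boundary member is not $\pi$-exceptional. That member therefore also contains some $\delta_{ijk}$. Suppose that the orbit is finite, and let $\overline D$ be its sum. By symmetry, a multiple of $\overline D$ is represented by an effective divisor containing the whole boundary. Since $M_{0,7}$ is affine, $\overline D$ is big. The positive part $P$ of $\pi_*\overline D$ is then $\Gamma$-invariant, with $q(P)>0$. The stabilizer of such a vector in the isometry group of a hyperbolic lattice is finite, contradicting (F1).

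Every class in the orbit has a unique member, which is prime, and all but finitely many of these members are non-boundary. Their pull-backs to $\M_{0,n}$ are prime divisors with $h^0=1$, hence are minimal generators. They remain non-extremal because pull-back is injective and preserves effectivity.
\end{proof}

\section{Topics for further study}

\begin{itemize}
\item Determine the exceptional primes in Theorem \ref{thm:seven}. Is $2$ the only one?
\item Make the multiple of $V$ in the definition of $D_m$ and $D'_m$ explicit, and describe the balanced complexes of \cite{DGJ17} that correspond to their sections.
\item For fixed $n\ge8$, is there a bound on the least effective multiple of a primitive class spanning an effective ray?
\item Decide whether Theorem \ref{thm:generators} holds in every characteristic.
\end{itemize}

\end{document}
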